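# The "spectral" decomposition for maps of continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blokh decomposed the limit dynamics of a map of an interval or a graph into cycles, solenoidal sets, circle-like sets and basic sets. We find all Peano continua on which the recurrent dynamics of every map splits into pieces of these four kinds. They are the ones with at most countably many points that are not local cut points, or equivalently, the ones containing no Gehman dendrite. The main tool is a classification of limit sets valid on an arbitrary continuum. We also show that Blokh's formulas for $\Omega(f)$, $\omega(f)$ and $\overline{Per\,f}$ hold for all maps only on graphs. Finally, we determine the Peano continua on which zero entropy forces discrete spectrum.

## 1. Introduction and main results

### 1.0. Preliminaries

All maps are continuous, and "countable" includes finite. Throughout, $X$ is a non-degenerate continuum and $f:X\to X$ is a map. We write $Per\,f$, $R(f)$ and $\Omega(f)$ for the sets of periodic, recurrent and non-wandering points. Further, $\omega(f)=\bigcup_x\omega(x)$, $C(f)=\overline{R(f)}$ is the center, and $h$ is the topological entropy.

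A *transitive set* is a set $T=\omega(x)$ with $x\in T$. Equivalently, $T$ is non-empty, closed and invariant, and every non-empty relatively open subset of $T$ has positive iterates meeting every other one. The points $x$ with $\omega(x)=T$ are then residual in $T$, and $T$ is a cycle or is perfect. The closure of the union of a chain of transitive sets is transitive. So by Zorn's lemma each transitive set lies in a maximal one.

Let $\Gamma(f)$ be the union of all transitive sets, so that $R(f)\subset\Gamma(f)\subset C(f)$. For interval maps this is the set $\Gamma$ of [Bl1, Lemma 11.1], and it differs from $\Omega(f)$ by a countable set.

A *cycle of continua of period $p$* is a union of pairwise disjoint continua $M_0,\dots,M_{p-1}$ with $f(M_i)\subset M_{i+1 \bmod p}$. A map is *monotone* if its fibres are connected.

A *Peano continuum* is a locally connected one. Its point $x$ is a *local cut point* if $U\setminus\{x\}$ is disconnected for some connected open $U\ni x$. We call a Peano continuum **thin** if all but countably many of its points are local cut points. Graphs, the Hawaiian earring and all dendrites with countably many endpoints are thin. The *Gehman dendrite* is the infinite binary tree compactified by its Cantor set of ends.

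A continuum is *finitely Suslinian* if the diameters in any sequence of pairwise disjoint subcontinua tend to $0$. This class contains all regular curves, in particular all dendrites, and all thin continua (Lemma 2.4). Subcontinua of its members are locally connected [N, Theorem 10.4]. We refer to [N] for standard continuum theory.

### 1.1. Historical remarks

Building on Sharkovskii's work, Blokh [Bl1, Theorem 5.4] decomposed $\Omega(f)$, $\omega(f)$ and $\overline{Per\,f}$ for interval maps. In [Bl2] he extended this to graphs, where circle-like sets appear.

Beyond graphs we know only of partial results.

- Illanes [I] proved that $C(f)=\overline{Per\,f}$ for all maps of a dendrite exactly when it contains no Gehman dendrite.
- Blokh [Bl3] showed that on any dendrite the recurrent points of arc type lie in $\overline{Per\,f}$.
- For zero entropy maps of dendrites with countably many endpoints, Askri found a solenoidal structure of infinite minimal sets; see [A] and [FHKOR, Proposition 3.1].
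- Foryś-Krawiec, Hantáková, Kupka, Oprocha and Roth [FHKOR] proved that, for zero entropy, recurrent points are minimal and invariant measures have discrete spectrum, provided the *closure* of the endpoint set is countable. They left open the case of an arbitrary countable endpoint set.
- Pathologies of $\omega(f)$ on dendrites were exhibited in [KKM].

We use the following result of Dirbák, Snoha and Špitalský. A *free interval* is an open set homeomorphic to $(0,1)$.

**Theorem DSS** [DSS, Theorem C]. *Let $g$ be a transitive map of a compact metric space $Y$ with a free interval. Then one of the following holds.*

1. *$Y$ is a union of $p$ disjoint, cyclically permuted circles, and $g^p$ is conjugate to an irrational rotation on each.*
2. *$g$ has positive entropy and dense periodic points, and $Y$ is a union of closed sets $D_0,\dots,D_{m-1}$ with $g(D_i)=D_{i+1\bmod m}$ and $g^m|D_i$ mixing.*

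### 1.2. A short description of the approach

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\pi:X\to\mathbb T$ be a map. We call $x$ a *pinch point* of $\pi$ if $x$ is the only boundary point of the fibre $\pi^{-1}(\pi(x))$. It is *strict* if this fibre is $\{x\}$. Denote the sets of such points by $E(\pi)$ and $E_0(\pi)$. They will replace the order of the interval.

The orbit of $z$ is **visible** if, for some $\pi$, the set $\pi(orb\,z\cap E(\pi))$ has infinitely many accumulation points.

On a graph, every orbit with an infinite limit set is visible: collapse the complement of a suitable open edge. On a dendrite, an orbit is visible if its intersection with some arc has infinitely many accumulation points: use the first-point retraction onto that arc.

Given a visible orbit, we follow [Bl1] in looking for a smallest cycle of continua around its limit set. We then collapse every subcontinuum whose iterates never contain two points of the orbit. Collapsing dynamically negligible continua is an idea used for surfaces in [CP]. Here the pinch points guarantee that the quotient is not trivial.

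### 1.3. Solenoidal sets

Let $M^1\supset M^2\supset\dots$ be cycles of continua with periods $p_j\to\infty$, and let $Q=\bigcap M^j$. Non-empty closed invariant subsets of $Q$ are called *solenoidal*. Recording the components that contain a point gives a semiconjugation $\psi$ of $f|Q$ to the odometer $\varprojlim\mathbb Z/p_j$. Its fibres are continua.

**Theorem 3.1.** *Let $X$ be finitely Suslinian. Then all but countably many fibres of $\psi$ are points. There is a minimal set $S$ with $\omega(x)=S$ for all $x\in Q$, and $h(f|Q)=0$. If $X$ is thin, then $S\subset\overline{Per\,f}$.*

### 1.4. Basic and circle-like sets

Let $M$ be a cycle of continua. A continuum $K\subset M$ is *spreading* if its iterates are not pairwise disjoint and $\bigcup_{n\ge a}f^nK$ is dense in $M$ for every $a$.

A **model** of $f|M$ consists of a map $g:Y\to Y$ of a compact metric space and a monotone surjection $\phi:M\to Y$ with $\phi f=g\phi$, such that:

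- no component of $Y$ is a point;
- every continuum $K\subset M$ with non-degenerate $\phi(K)$ is spreading.

Then $f(M)=M$, and every non-degenerate subcontinuum of $Y$ is spreading for $g$. Hence $g$ is transitive and maps no non-degenerate continuum to a point.

The model is of *rotation type* if $g$ is as in case 1 of Theorem DSS. It is of *expansive type* if there is $c>0$ such that every non-degenerate subcontinuum of $Y$ has an iterate of diameter greater than $c$. This is Kato's positive continuum-wise expansiveness [K].

**Theorem 4.1.** *Let $X$ be any continuum and let the orbit of $z$ be visible. Then either $\omega(z)$ is solenoidal, or there is a cycle of continua $M$ containing a tail of the orbit and having a model of rotation or expansive type with $\phi$ injective on that tail. Models of expansive type have positive entropy.*

When $X$ is finitely Suslinian, put
$$B(M)=M\setminus\bigcup_{y\in Y}\operatorname{int}_M\phi^{-1}(y).$$
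We call $B(M)$ *circle-like* if the model is of rotation type and *basic* if it is of expansive type. Statement b) below shows that this agrees with the definition in [Bl1].

**Theorem 4.2.** *Let $X$ be finitely Suslinian and let $B=B(M)$ be circle-like or basic.*

a) *All but countably many fibres of $\phi$ are points. The set $B$ meets each fibre in its boundary in $M$. The map $\phi$ sends $B$, but no proper closed subset of $B$, onto $Y$.*

b) *$B$ is a perfect transitive set. It consists of the points of $M$ all of whose neighborhoods in $M$ have dense orbit in $M$.*

c) *If $x\in M$ and $\phi(x)$ has an infinite orbit, then $\omega(x)\subset B$.*

d) *Circle-like sets are minimal and have zero entropy. Basic sets have positive entropy.*

e) *If $X$ is thin and $B$ is basic, then $g$ is as in case 2 of Theorem DSS, and periodic points are dense in $B$.*

Theorems 4.1 and 4.2 c) give at once:

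**Corollary 4.3.** *On a finitely Suslinian continuum, in particular on any dendrite, the limit set of a visible orbit is solenoidal or lies in a circle-like or basic set.*

For intervals and graphs this contains Blokh's formula for $\omega(f)$.

### 1.5. The decomposition and its exact range

Let $X_f$ be the union of the cycles that are maximal transitive sets.

**Theorem 5.1 (Decomposition Theorem).** *Let $X$ be thin and let $f:X\to X$ be any map.*

1. *Each maximal transitive set is a cycle, a minimal solenoidal set $S^{(\alpha)}$, a circle-like set $C_j$ or a basic set $B_i$. Thus*
$$\Gamma(f)=X_f\cup\bigcup_\alpha S^{(\alpha)}\cup\bigcup_jC_j\cup\bigcup_iB_i .$$
2. *The families $\{C_j\}$ and $\{B_i\}$ are countable.*
3. *Two different maximal transitive sets can meet only if both are basic, and then their intersection is nowhere dense in each.*
4. *$C(f)=\overline{Per\,f\cup\bigcup_jC_j}$, and $h(f)=\sup_ih(f|B_i)$, where $\sup\emptyset=0$.*

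In statement 3 one cannot have "finite", as in [Bl1]. Indeed, glue two copies of the tent map along an invariant Cantor set. The resulting chain of circles is thin, and both copies are maximal transitive sets.

The class of spaces cannot be enlarged, and $\Gamma(f)$ cannot be replaced by the larger sets used on graphs.

**Theorem 6.1.** *Every Peano continuum that is not thin has a zero entropy map with a maximal transitive set that is infinite, minimal and carries a weakly mixing measure. So Theorem 5.1.1 holds for all maps of a Peano continuum if and only if it is thin.*

**Theorem 6.2.** *Every Peano continuum that is not a graph has a map whose recurrent points are all periodic, while $\omega(f)\cap\overline{Per\,f}$ contains a non-periodic point. So none of Blokh's formulas for $\Omega(f)$, $\omega(f)$, $\overline{Per\,f}$ holds for all maps of such a continuum.*

### 1.6. Invariant measures

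**Theorem 7.1.** *Let $X$ be any continuum and $h(f)=0$. Let $\mu$ be a non-atomic ergodic measure with $\mu(E_0(\pi))>0$ for some $\pi$. (On a Peano continuum it suffices that the local cut points have positive measure.) Then $(f,\mu)$ is isomorphic to an odometer or to an ergodic rotation of $\mathbb T\times\mathbb Z/p$.*

**Corollary 7.2.** *A Peano continuum is thin if and only if all invariant measures of all its zero entropy maps have discrete spectrum.*

This answers [LOZ, Question 1.1] for Peano continua, including the dendrites left open in [FHKOR]. By [HWY, Theorem 1.2], which derives Möbius disjointness from discrete spectrum of all invariant measures, Sarnak's conjecture holds on thin continua.

## 2. Technical lemmas

Note that $\pi$ is injective on $E(\pi)$.

**Lemma 2.1.** *Let $\pi:X\to\mathbb T$ be a map and $C\subset X$ a connected set.*

1. *If $\pi(C)$ is non-degenerate, $x\in E(\pi)$ and $\pi(x)\in\pi(C)$, then $x\in C$.*
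2. *$\overline C\setminus C$ contains at most two points of $E(\pi)$.*
3. *Let $K$ be a continuum, and let three points of $E(\pi)$ have images interior to $\pi(K)$. Then every continuum close enough to $K$ in the Hausdorff metric contains at least two of them.*
4. *For $x\in E_0(\pi)$, the preimages of open arcs around $\pi(x)$ form a base at $x$. In a family of pairwise disjoint non-degenerate continua, only countably many meet $E_0(\pi)$.*

**Proof.** 1) The set $C$ meets both the fibre of $x$ and its complement, so it meets the boundary of the fibre.

2) If $\pi(C)$ is a point, use injectivity. Otherwise use 1), since $\overline{\pi(C)}\setminus\pi(C)$ has at most two points.

3) The images of any two of the points cut $\mathbb T$ into two open arcs, both meeting $\pi(K)$. The same is true for a nearby continuum. By 1) it contains one of the two points.

4) The first claim follows from compactness. For the second, choose $x_F\in F\cap E_0(\pi)$ in each member $F$ meeting $E_0(\pi)$. The non-degenerate connected set $\pi(F)$ contains $\pi(x_F)$ and no other value $\pi(x_{F'})$. So each of these values is isolated from the others on one side, and there are only countably many. $\Box$

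**Lemma 2.2.** *If $K$ is a continuum and $f^aK\cap f^{a+k}K\ne\emptyset$ for some $k\ge1$, then $\overline{\bigcup_{n\ge a}f^nK}$ is a cycle of continua.*

**Proof.** The $k$ sets $\bigcup_jf^{a+r+jk}K$, $0\le r<k$, are connected, and each is mapped into the next one modulo $k$. Hence the closure of their union has finitely many components, and these are permuted cyclically. $\Box$

The next lemma recasts Whyburn's theory of local separating points. The equivalence of 1) and 2) in Lemma 2.4 also goes back to him [W].

**Lemma 2.3.** *The local cut points of a Peano continuum are covered by countably many compact sets $Z_i$, each lying in an arc, such that $Z_i\setminus E_0(\pi_i)$ is countable for some map $\pi_i:X\to\mathbb T$.*

**Proof.** Fix a countable base of connected open sets and a countable dense set. Every local cut point separates $a$ from $b$ in $U$, for some $U$ in the base and some $a,b\in U$ in the dense set. So we may fix $U,a,b$.

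Take an arc $A\subset U$ from $a$ to $b$, identified with $[0,1]$, and a retraction $\rho:X\to A$. For each of the countably many components $C$ of $U\setminus A$, let $I_C$ be the smallest interval containing $\overline C\cap A$. Any point separating $a$ from $b$ in $U$ lies in the compact set $Z=A\setminus\bigcup_C\operatorname{int}_{\mathbb R}I_C$.

Define $\pi_0:U\to A$ to be the identity on $A$. For $y\in C$, let $\pi_0(y)$ be the point of $I_C$ nearest to $\rho(y)$. This map is clearly continuous off $A$. Suppose $y_n\in C_n$ and $y_n\to x\in A$. Join $y_n$ to $x$ by arcs in $U$ with diameters tending to $0$, and let $w_n$ be their first points on $A$. Then $w_n\in I_{C_n}$, so $\pi_0(y_n)$ lies between $\rho(y_n)$ and $w_n$. Hence $\pi_0(y_n)\to x$.

Choose $\delta>0$ with $N=\{y:d(y,A)\le\delta\}\subset U$. The set $P=\{a,b\}\cup\pi_0\{y:d(y,A)=\delta\}$ is compact. For a component $J$ of $A\setminus P$, identify $A/(A\setminus J)$ with $\mathbb T$. Let $\pi_J$ be induced by $\pi_0$ on $N$, and equal to the collapsed point off $N$. It is continuous, and $J\setminus\bigcup I_C\subset E_0(\pi_J)$.

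Now $Z\cap\bigcup I_C$ consists of endpoints of the $I_C$, so it is countable, and so is $Z\cap P$. As the sets $Z_i$ take the points of $Z\cap P$ and the intersections of $Z$ with countably many closed arcs exhausting each $J$. $\Box$

**Lemma 2.4.** *For a Peano continuum $X$ the following are equivalent:*

1. *$X$ is thin;*
2. *$\overline C\setminus C$ is countable for every connected $C\subset X$;*
3. *$X$ contains no Gehman dendrite.*

*If $X$ is thin, then it is finitely Suslinian, its free intervals have dense union, and its subcontinua and monotone images are thin. Moreover, there is a countable family $\Pi$ of maps $X\to\mathbb T$ with the following property:*

$(*)$ *every perfect compact $T\subset X$ has a non-empty relatively open subset $W$ such that $W\setminus E_0(\pi)$ is countable for some $\pi\in\Pi$.*

**Proof.** Lemmas 2.3 and 2.1.2 give 1)$\Rightarrow$2). A Gehman dendrite without its ends is connected, which gives 2)$\Rightarrow$3).

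To prove 3)$\Rightarrow$1), suppose that the set of points that are not local cut points is uncountable. Let $N$ consist of those of its points that are condensation points of it. Then $N$ is non-empty and has no isolated points.

Consider a Peano subcontinuum $P$ whose interior meets $N$, and a point $a\in P$. Choose distinct $y_0,y_1\in N\cap\operatorname{int}P$ different from $a$. Each $P\setminus\{y_i\}$ is connected, hence arcwise connected. Join $a$ to $y_0$ by an arc in $P\setminus\{y_1\}$. Then follow an arc in $P\setminus\{y_0\}$ from $y_1$ towards $a$ until it first meets the previous arc, at a point $b$. We obtain a tree with legs $[b,a]$, $[b,y_0]$, $[b,y_1]$, the first possibly degenerate.

Choose disjoint Peano neighborhoods $P_i\subset P$ of $y_i$, of at most half the diameter of $P$, each missing the other two legs. Let $a_i$ be the first point of $[b,y_i]$ in $P_i$. Keep the tree $[b,a]\cup[b,a_0]\cup[b,a_1]$, and repeat the construction with $(P_0,a_0)$ and $(P_1,a_1)$. Starting from $P=X$, the kept trees and the limiting Cantor set form a Gehman dendrite, possibly with one extra arc at the root. This proves 3)$\Rightarrow$1).

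Now let $X$ be thin. Adding singletons, we may assume that the $Z_i$ cover $X$. Baire's theorem gives $(*)$ with $\Pi=\{\pi_i\}$. It also shows that every non-empty open set has a non-empty open subset lying in an arc, and hence contains a free interval.

Suppose that pairwise disjoint continua converge to a non-degenerate continuum $K$. Some $K\cap E_0(\pi_i)$ is uncountable, and Lemma 2.1.3 contradicts the disjointness. So $X$ is finitely Suslinian.

Subcontinua of $X$ are therefore Peano, and they satisfy 3). Monotone images of $X$ are Peano, and they satisfy 2) because preimages of connected sets are connected. $\Box$

## 3. Solenoidal sets

**Proof of Theorem 3.1.** The fibres of $\psi$ are disjoint continua, so only countably many are non-degenerate. Any minimal set $S\subset Q$ is mapped onto the odometer. So each $x\in Q$ shares a fibre with a point of $S$. The iterates of this fibre lie in distinct fibres, so their diameters tend to $0$, and $\omega(x)=S$.

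Every invariant measure on $Q$ projects to the Haar measure, which has no atoms. Thus $\psi$ is a measure isomorphism, and $h(f|Q)=0$.

Now let $X$ be thin. It suffices to find a periodic point in $M^j$ for all large $j$. Indeed, the closed invariant set $\overline{Per\,f}$ then meets $Q$, and so contains $S$.

Take $W\subset S$ and $\pi$ from $(*)$. Each fibre of $\psi$ meets the perfect set $S$ in a nowhere dense set, since an orbit visits a fibre at most once. So the points whose fibres are singletons are dense in $S$; call them *simple*. The components of $M^j$ containing a simple point shrink to it. Hence, for large $j$, some component $A$ of $M^j$ satisfies $A\cap S\subset W$ and $\pi(A)\ne\mathbb T$. Regard $\pi|A$ as real-valued. It is not constant on any non-empty relatively open subset of $A\cap S$.

Using two simple points with different values of $\pi$, choose components $A',A''\subset A$ of some $M^k$ with $\max\pi(A')<\min\pi(A'')$. The map $F=f^{p_k}$ sends $A$ into itself and is minimal on $A'\cap S$.

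If $\pi F\ge\pi$ held on $A'\cap S$, minimality would make $\pi$ constant there. So $\pi F<\pi$ on a non-empty open part of $A'\cap S$, and we may choose $u\in E_0(\pi)$ in that part. Likewise choose $v\in A''\cap E_0(\pi)$ with $\pi F(v)>\pi(v)$.

Let $P=\{y\in A:\pi(u)\le\pi(y)\le\pi(v)\}$. Define a retraction $r:A\to P$ by sending $\{\pi\le\pi(u)\}$ to $u$ and $\{\pi\ge\pi(v)\}$ to $v$. It is continuous because $u,v\in E_0(\pi)$. So $P$ is a continuum, and hence is locally connected.

The map $H=rF:P\to P$ sends a neighborhood of $u$ to $u$, and a neighborhood of $v$ to $v$. The basins of $u$ and $v$ are therefore open and disjoint. Let $U$ be the component of the basin of $u$ that contains $u$. Then $H(U)\subset U$. The boundary $\partial U$ in $P$ is non-empty and misses both basins. Consequently $H(\partial U)\subset\partial U$, and $H=F$ on $\partial U$.

By Lemma 2.4.2, $\partial U$ is countable. A minimal subset of a countable compact set is a cycle, so $\partial U\subset M^j$ contains a periodic point. $\Box$

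## 4. Basic and circle-like sets

**Proof of Theorem 4.1.** Let $\pi$ witness the visibility. Put $D=\pi(orb\,z\cap E(\pi))$, and let $L$ be the infinite set of accumulation points of $D$. The points $z_n=f^nz$ are distinct; we call them *orbit points*. Clearly $L\subset\pi(\omega(z))$.

**Step 1.** *Either $\omega(z)$ is solenoidal, or there is a minimal cycle of continua $M\supset\omega(z)$. Every cycle of continua containing $\omega(z)$ contains a tail of the orbit.*

The images of the components of such a cycle cover $L$, and each image has at most two non-interior points. So one image has a point of $L$ in its interior. By Lemma 2.1.1 the corresponding component contains an orbit point, and the second claim follows.

The family of these cycles contains $X$. If some chain in it has unbounded periods, then $\omega(z)$ is solenoidal. Otherwise the intersection of every chain belongs to the family, and Zorn's lemma applies.

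From now on fix a minimal $M$. Call a continuum $K\subset M$ *large* if some iterate of it contains two orbit points, and *small* otherwise. The components of $M$ are large.

**Step 2.** *A large continuum $K$ is spreading, and for some $m$ the interior of $\pi(f^mK)$ contains infinitely many points of $D$.*

Let $z_i,z_{i+k}\in f^aK$. Then $f^aK$ meets $f^{a+k}K$. By Lemma 2.2, $\overline{\bigcup_{n\ge a}f^nK}$ is a cycle of continua. It contains $\omega(z)$, so it equals $M$. The same applies to every larger $a$.

For $0\le r<k$, the sets
$$I_{r,N}=\pi\Big(\bigcup_{j\le N}f^{a+r+jk}K\Big)$$
are closed and connected, and they increase with $N$. Hence only finitely many points of $\overline{\bigcup_NI_{r,N}}$ are interior to none of them. These $k$ closures cover $L$, so some $I_{r,N}$ has a point of $L$ in its interior. It then contains infinitely many points of $D$. So does one of the finitely many sets $\pi(f^mK)$ composing it, and hence so does the interior of that set.

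**Step 3.** *Construction of the model.*

By Step 2 and Lemma 2.1.1, some iterate of a large continuum contains infinitely many orbit points. Hence the union of two intersecting small continua is small. By Step 2 and Lemma 2.1.3, a Hausdorff limit of small continua is small. Points are small, and so are images of small continua.

Write $x\sim x'$ if $x$ and $x'$ lie in a common small continuum. By the above, this is a closed equivalence relation on $M$ which is preserved by $f$. Its classes are continua. Each class is small, because any two of its points lie in a small continuum.

Let $\phi:M\to Y=M/{\sim}$ be the quotient map and $g$ the induced map. A continuum is large exactly when its $\phi$-image is non-degenerate. By Step 2 we have a model. Each fibre contains at most one orbit point.

**Step 4.** *Models of expansive type have positive entropy.*

This is due to Kato [K]; we recall the argument. By compactness there is $N\ge1$ such that every continuum of diameter at least $c/4$ reaches diameter greater than $c$ within $N$ steps. That iterate contains two continua of diameter $c/4$ at distance greater than $c/2$. Repeating this $r$ times gives $2^r$ points that are $(rN+1,c/2)$-separated. So $h(g)\ge N^{-1}\ln2$.

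In the remaining steps we assume that the model is not of expansive type, and show that it is of rotation type.

**Step 5.** *The map $g$ is a homeomorphism, $g^{\pm k_j}\to\mathrm{id}$ uniformly for some $k_j\to\infty$, and $Y$ is locally connected. Disjoint subcontinua of $Y$ have diameters tending to $0$.*

Given $\varepsilon>0$, take a non-degenerate continuum $K\subset Y$ all of whose iterates have diameter at most $\varepsilon$. It is spreading, so for some $a$ and $k\ge1$ we have $g^nK\cap g^{n+k}K\neq\emptyset$ for all $n\ge a$. Thus $d(y,g^ky)\le2\varepsilon$ on the dense set $\bigcup_{n\ge a}g^nK$, and hence on $Y$.

It follows that $g$ is injective, and so a homeomorphism. No power of $g$ is the identity, because the points $\phi(z_n)$ are distinct. So $k\to\infty$ as $\varepsilon\to0$.

Suppose that pairwise disjoint continua $K_j\subset Y$ have diameters bounded below. A subsequence of the $\phi^{-1}K_j$ converges to a large continuum. By Step 2 and Lemma 2.1.3 there are $m$ and three orbit points such that, along this subsequence, $f^m\phi^{-1}K_j$ eventually contains two of them. So the sets $g^mK_j$ are not disjoint, contrary to injectivity. The components of $Y$ are thus finitely Suslinian, and hence locally connected.

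**Step 6.** *If $V\subset Y$ is open and non-empty and $\partial V\subset\bigcup_{n\in\mathbb Z}g^nV$, then finitely many sets $g^nV$ cover $Y$.*

Choose $l$ with $\overline V\subset G=\bigcup_{|n|\le l}g^nV$. By Step 5 choose $k\ge l$ with $g^{\pm k}\overline V\subset G$. Put $U=\bigcup_{-l\le i\le k+l}g^iV$. Then $g^iG\subset U$ for $0\le i\le k$.

The set $g^i\overline V$ lies in $g^{i+k}G$ for $-l\le i<0$, in $g^iG$ for $0\le i\le k$, and in $g^{i-k}G$ for $k<i\le k+l$. So $U$ is both open and closed. It therefore contains a component of $Y$, and the components are permuted cyclically.

**Step 7.** *For every non-degenerate continuum $K\subset Y$ there are $m$ and pairwise disjoint connected open sets $V_j$ meeting $g^mK$ with the following properties: $\operatorname{diam}V_j\to0$, each $\partial V_j$ has at most two points, and finitely many iterates of each $V_j$ cover $Y$.*

By Step 2, some $f^m\phi^{-1}K$ contains orbit points $w_1,w_2,\ldots\in E(\pi)$ whose $\pi$-images converge strictly monotonically within a short arc. Let $O_j$ be the set of points of $M$ mapped by $\pi$ strictly between $\pi(w_{3j-2})$ and $\pi(w_{3j})$. Its boundary in $M$ lies in $\{w_{3j-2},w_{3j}\}$. So a fibre of $\phi$ that meets $O_j$ either lies in $O_j$ or contains one of these two points.

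Consider the open set $W_j=\{y:\phi^{-1}(y)\subset O_j\}$. Since a fibre has at most one orbit point, $W_j$ contains $\phi(w_{3j-1})$. Also $\partial W_j\subset\{\phi(w_{3j-2}),\phi(w_{3j})\}$, and the closures of the $W_j$ are pairwise disjoint.

Let $V_j$ be the component of $W_j$ containing $\phi(w_{3j-1})$. By Step 5, $V_j$ is open and $\operatorname{diam}V_j\to0$. The points $\phi(w_i)$ all lie on one full $g$-orbit, so Step 6 applies to $V_j$.

**Step 8.** *The model is of rotation type.*

Let $N\subset Y$ be a minimal set, so that $g^{-1}N=N$. In Step 7 each $V_j$ meets $N$. Hence $g^mK$ meets $N$, and so does $K$. Every non-empty open set contains a non-degenerate continuum, so $N=Y$.

Therefore an invariant measure $\nu$ of $g$ has full support. Fix one sequence $V_j$ from Step 7. By disjointness, $\nu(g^nV_j)=\nu(V_j)\to0$.

Consider a connected open set $V$ of diameter at least $\delta$ with at most two boundary points. It has a point at distance at least $\delta/5$ from $\partial V$. By uniform local connectedness, $V$ contains a ball whose radius depends only on $\delta$. So $\nu(V)$ is bounded below by a positive function of $\delta$.

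We conclude that $\sup_n\operatorname{diam}g^nV_j\to0$ as $j\to\infty$. The iterates of $V_j$ cover $Y$, so every point of $Y$ has arbitrarily small neighborhoods with at most two boundary points. Each component of $Y$ is then an arc or a circle [N, Proposition 9.5]. Its first return map is a minimal homeomorphism. So the component is a circle, and by Poincaré's theorem the return map is conjugate to an irrational rotation. $\Box$

**Proof of Theorem 4.2.** Interiors and boundaries are taken in $M$, which is locally connected.

a) The fibres are disjoint continua, so only countably many are non-degenerate. By definition $B$ is closed and meets each fibre in its boundary. That boundary is non-empty because $Y$ has no isolated points.

A connected neighborhood of a point of $B$ is not contained in a fibre. Its image is thus uncountable, so the neighborhood contains a one-point fibre. Hence the one-point fibres are dense in $B$. Any closed set that is mapped onto $Y$ contains all of them, and so contains $B$.

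b) Suppose $f(x)$ is interior to a fibre. Then a small continuum $K$ which is a neighborhood of $x$ has $g(\phi K)$ degenerate. So $\phi K$ is degenerate, and $x\notin B$. Thus $B$ is invariant.

Choose $x\in B$ with $\omega(\phi(x))=Y$. By a), $\omega(x)=B$. So $B$ is transitive, and being infinite it is perfect.

Every neighborhood of a point of $B$ contains a spreading continuum. Conversely, suppose the interior $V$ of a fibre has dense orbit in $M$. This orbit meets the non-empty open set $M\cap f^{-1}V$, so $\phi(V)$ is a periodic point. But then the orbit of $V$ lies in finitely many fibres and is not dense.

c) The orbit of $x$ visits each fibre at most once, so $\omega(x)$ misses the interiors of all fibres.

d) In the rotation case, any minimal subset of $B$ is mapped onto $Y$, and so equals $B$. The entropy vanishes by the argument of Theorem 3.1. In the expansive case, $h(f|B)\ge h(g)>0$.

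e) By Lemma 2.4 the components of $Y$ are thin, and free intervals are dense in $Y$. Since $h(g)>0$, case 2 of Theorem DSS holds.

Let $y$ be a point of period $n$ in a free interval $I$, and let $I_1,I_2$ be the components of $I\setminus\{y\}$. The sets $U_i=\phi^{-1}I_i$ are connected. The boundary of $\phi^{-1}(y)$ lies in $\bigcup_i(\overline{U_i}\setminus U_i)$, so it is countable by Lemma 2.4.2. This boundary equals $B\cap\phi^{-1}(y)$, and thus is compact and $f^n$-invariant. It therefore contains a periodic point.

Such points $y$ are dense in $Y$. By a), periodic points are dense in $B$. $\Box$

## 5. The decomposition

**Proof of Theorem 5.1.** 1) Let $T$ be an infinite maximal transitive set. Take $W\subset T$ and $\pi$ from $(*)$.

For any point $w$ and any $n$, the closed set $T\cap f^{-n}(w)$ is nowhere dense in $T$. Otherwise it would contain two points of a dense orbit, and that orbit would be finite. By Baire's theorem there is $x\in T$ with $\omega(x)=T$ whose orbit avoids the countable set $W\setminus E_0(\pi)$.

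The set $orb\,x\cap W$ lies in $E_0(\pi)$ and is dense in $W$, while $\pi(W)$ is uncountable. So the orbit of $x$ is visible. By Corollary 4.3, either $T$ is solenoidal, or it lies in a circle-like or basic set $B$. In the first case $T$ is minimal by Theorem 3.1. In the second, $B$ is transitive, so $T=B$.

2) Let $T=B(M)$ be a maximal transitive set that is circle-like or basic. We attach to it data from a countable list, and show that the data determine $T$.

By Theorem 4.2 e), or by the definition of rotation type, there are closed sets $D_0,\dots,D_{m-1}$ covering $Y$, with $g(D_i)=D_{i+1\bmod m}$, such that $g^{mq}|D_0$ is transitive for every $q$. We claim:

$(**)$ *if $T$ is split into $q$ disjoint non-empty closed sets that are cyclically permuted, then $q\le m$.*

Take $x\in T$ such that the $g^{mq}$-orbit of $\phi(x)$ is dense in $D_0$. By Theorem 4.2 a), the closures of the $f^{mq}$-orbits of $x,fx,\dots,f^{m-1}x$ cover $T$. Each closure lies in one of the $q$ sets, which proves $(**)$.

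Next take $W\subset T$ and $\pi\in\Pi$ from $(*)$. The set $\pi(M)$ has only finitely many non-interior points. So by Lemma 2.1.4 there is an open arc $J\subset\pi(M)$ with rational endpoints such that $\emptyset\ne T\cap\pi^{-1}J\subset W$. The set $\pi(T)\cap J$ is infinite. Choose pairwise disjoint open arcs $J_1,\dots,J_{2m+1}\subset J$ with rational endpoints, each meeting $\pi(T)$. The data of $T$ are $(m,\pi,J,J_1,\dots,J_{2m+1})$.

Suppose that $T'$ has the same data. Strict pinch points over $J$ belong to $M$, and they are dense in the non-empty relatively open set $T'\cap\pi^{-1}J$. Since $M$ is closed and invariant, $T'\subset M$. If $\phi(T')$ is infinite, Theorem 4.2 c) gives $T'\subset T$, and so $T'=T$.

Otherwise $\phi(T')$ is a cycle. By $(**)$ applied to $T'$, at most $m$ fibres of $\phi$ cover $T'$. For one of them, $F$, the connected set $\pi(F)$ meets three of the arcs $J_i$, and hence contains one of them. Then $F$ contains all strict pinch points over that $J_i$. Being closed, it contains the non-empty relatively open subset $T\cap\pi^{-1}J_i$ of $T$. This is impossible, since a dense orbit in $T$ visits $F$ at most once.

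3) A minimal set that meets a transitive set is contained in it. So a maximal transitive set which is minimal meets no other maximal transitive set. The intersection of two different maximal transitive sets is a proper closed invariant subset of each, and hence is nowhere dense in each.

4) We have $C(f)=\overline{\Gamma(f)}$, so the first formula follows from Theorems 3.1 and 4.2 e). The support of an ergodic measure is a transitive set. So the second formula follows from the variational principle and Theorems 3.1 and 4.2 d). $\Box$

## 6. The range of the decomposition

Both proofs use the fact that a dendrite in $X$ is a retract of $X$.

**Proof of Theorem 6.1.** We use the realization of subshifts on the Gehman dendrite, as in [LOZ]. By Lemma 2.4, $X$ contains a Gehman dendrite. Label its vertices by finite binary words and its ends by $\{0,1\}^{\mathbb N}$.

Let $\Sigma$ be Chacon's subshift [C]. It is infinite and minimal, has zero entropy, and carries a weakly mixing measure. Let $G$ be the subdendrite spanned by the root and $\Sigma$. Deleting the first letter defines a map $\sigma:G\to G$, linear on edges, which sends the edges at the root to the root. Put $f=\sigma r$, where $r:X\to G$ is a retraction.

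Every point of $G\setminus\Sigma$ eventually reaches the root. So $R(f)$ consists of $\Sigma$ and the root. Hence $h(f)=0$, and $\Sigma$ is a maximal transitive set.

By weak mixing, $\Sigma$ has no non-trivial rotation as a factor. So it is not solenoidal, and it lies in no cycle of continua with a model of rotation type. Models of expansive type are excluded by $h(f)=0$. $\Box$

**Proof of Theorem 6.2.**

**Step 1.** *$X$ contains a dendrite $A=\bigcup_{n\ge0}A_n$, where the $A_n$ are arcs with a common endpoint $b$ and $\operatorname{diam}A_n\to0$. Each $A_n$ has a terminal subarc $J_n$ disjoint from all the other $A_m$.*

Give $X$ a convex metric [Bi] of diameter $1$. We build trees $T_0\subset T_1\subset\cdots$, with $T_0$ a point, such that $T_n$ is $2^{-n}$-dense. To get $T_{n+1}$, take the points of a finite $2^{-n-1}$-net one at a time. From each, follow a shortest arc to $T_n$ until it first meets the tree built so far, and add this piece.

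By induction, the path in $T_{n+1}$ from any point to $T_n$ is a shortest one. So the first-point retraction $T_{n+1}\to T_n$ moves points by at most $2^{-n}$.

The inverse limit $D$ of these retractions is a dendrite. It contains $T=\bigcup T_n$ as a dense connected subset, so all points of $D\setminus T$ are endpoints of $D$. The formula $\iota((x_n))=\lim x_n$ defines a map of $D$ onto $X$ which is the identity on $T$.

If $D$ had finitely many endpoints, $X$ would be a tree with finitely many identifications, that is, a graph. So there are distinct endpoints $e_n$ of $D$ converging to a point $b'$ different from all of them.

The arcs $[b',e_n]$ shrink to $b'$, and each has a terminal subarc missing the others. Shorten each arc slightly within that subarc, so that it lies in $T\cup\{b'\}$. At most one point of $T\setminus\{b'\}$ has the same $\iota$-image as $b'$, and it lies on only finitely many of the arcs. After discarding these, $\iota$ embeds the union of the rest in $X$.

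**Step 2.** *Construction of the map.*

Take homeomorphisms $\gamma_n:[-1,1]\to A_n$ with $\gamma_n(-1)=b$ and $\gamma_n[0,1]=J_n$. Let $K_1>K_2>\cdots$ be disjoint closed intervals in $(1/2,1)$ converging to $1/2$, with midpoints $c_n$. Choose continuous functions with values in $[-1,1]$ as follows:

- $s$ on $[0,1]$, with $s(t)\le t$, $s(0)=-1$, and $s(t)=t$ for $t\ge1/2$;
- $s_n$ on $K_n$, with $s_n(t)\le t$, $s_n(c_n)=c_n$, and $s_n=-1$ at both ends of $K_n$.

For $n\ge1$ put
$$f(\gamma_n(t))=\gamma_{n-1}(s(t))\quad(0\le t\le1),\qquad f(\gamma_0(t))=\gamma_n(s_n(t))\quad(t\in K_n).$$
Put $f=b$ on the rest of $A$. This map is continuous because $\operatorname{diam}A_n\to0$. Extend it to $X$ by first retracting onto $A$.

Call $t$ the *height* of a point $\gamma_n(t)\in J_n$. A recurrent point $x\ne b$ has its whole orbit in $\bigcup J_n$, where the height never increases. By recurrence the height is constant along the orbit. So the first return of $x$ to its own arc $J_n$ is $x$ itself, and $x$ is periodic.

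We have $f^{n+1}(\gamma_0(t))=\gamma_0(s_n(t))$ whenever $t\in K_n$ and $s_n(t)\ge1/2$. So the points $\gamma_0(c_n)$ are periodic, and $f^{n+1}\gamma_0(K_n)\supset\gamma_0(K_{n+1})$. By compactness, some orbit visits all the sets $\gamma_0(K_n)$ in turn. Thus $p=\gamma_0(1/2)$ belongs to $\omega(f)\cap\overline{Per\,f}$. But $f(p)=b=f(b)$ and $p\ne b$, so $p$ is not periodic.

Since $R(f)=Per\,f$, the map has zero entropy and no infinite minimal sets. It therefore has no solenoidal, circle-like or basic sets. Each of Blokh's formulas would then force $p$ to be periodic. $\Box$

## 7. Invariant measures

**Proof of Theorem 7.1.** The remark on Peano continua follows from Lemma 2.3.

Put $E_0=E_0(\pi)$, which is a $G_\delta$-set. The measure $\pi_*(\mu|E_0)$ is non-zero and non-atomic, so its support is uncountable. By the ergodic theorem, almost every orbit visits $E_0\cap\pi^{-1}J$ for every arc $J$ with rational endpoints that has positive $\pi_*(\mu|E_0)$-measure. So almost every $z$ has a visible orbit and satisfies $\omega(z)=supp\,\mu$.

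Apply Theorem 4.1. Since $h(f)=0$, we obtain a closed invariant set of full measure and a monotone semiconjugation $\chi$ of $f$ on that set to a minimal rotation $g$. The underlying group is an odometer or $\mathbb T\times\mathbb Z/p$. The measure $\chi_*\mu$ is the Haar measure, so every fibre has measure zero.

By Lemma 2.1.4, only countably many non-degenerate fibres meet $E_0$. Hence the one-point fibres have positive total measure.

Let $\mu_y$ be the conditional measures on the fibres. As $g$ is invertible, $\mu_{gy}=f_*\mu_y$ almost everywhere. So the set of $y$ for which $\mu_y$ is a point mass is forward invariant modulo null sets. It has positive measure, and by ergodicity it has full measure. Thus $\chi$ is an isomorphism. $\Box$

**Proof of Corollary 7.2.** If $X$ is not thin, use Theorem 6.1.

Let $X$ be thin and $h(f)=0$. By Theorem 5.1, each ergodic measure lives on a cycle, a solenoidal set, or one of countably many circle-like sets. By Theorems 3.1 and 4.2 a), it is isomorphic to the corresponding rotation. So all ergodic measures have discrete spectrum, with eigenvalues in a single countable group $\Lambda$. This group is generated by the roots of unity and the eigenvalues of the circle-like sets.

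Now let $\mu$ be any invariant measure and $u\in L^2(\mu)$. The spectral measure of $u$ is the average of its spectral measures over the ergodic components of $\mu$. So it is concentrated on $\Lambda$, and is purely atomic. Hence $\mu$ has discrete spectrum. $\Box$
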